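\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\latt}{\mathbb{L}}
\DeclarePairedDelimiterX{\skp}[2]{\langle}{\rangle}{#1,#2}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Integral lattices with many minimal vectors\\
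       come from finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integral lattice of rank $n$ and fixed minimum $m$ has
$O(n^{\lfloor m/2\rfloor+1})$ minimal vectors, and lattices built from
finite abelian groups attain this order. We prove that there is no other
way to attain it. First, up to a number of smaller order, the minimal
vectors of any such lattice are isometric to relations among $n$ elements
of a finite abelian group. This extends the classification of root
lattices, in asymptotic form, to every minimum. Second, when the maximal
order is attained, a positive proportion of these elements can be placed in
a group of the smallest possible order of magnitude. As an application, we
show that an integral lattice of minimum~$4$ and large rank~$n$ has at most
$4\binom n3+2n$ minimal vectors, and we determine the cases of equality.
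\end{abstract}

\section{Introduction}

Let $A$ be a finite abelian group. The integer vectors $(x_a)_{a\in A}$
with $\sum x_a=0$ and $\sum x_aa=0$ form a lattice $\latt(A)$. This
construction goes back to E.~S.~Barnes~\cite{Barnes} for cyclic groups, and
it includes the lattices of elliptic curves over finite fields~\cite{FM}.
Apart from a few small groups, $\latt(A)$ has a basis of minimal vectors
(A.~Böttcher, L.~Fukshansky, S.~R.~Garcia and H.~Maharaj~\cite{BFGM}), is
perfect (R.~Bacher~\cite{Bacher}) and is eutactic
(F.~Ladisch~\cite{Ladisch}). Behind these results is a large supply of
minimal vectors: there are about $\abs{A}^3/4$ of them. By keeping only the
vectors supported on a suitable subset $B\subseteq A$, one obtains lattices
$\latt(A,B)$ with larger minimum and still more minimal vectors, for
example Craig's lattices.

In this paper we ask the converse question: must a lattice with so many
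minimal vectors come from an abelian group? We work with \emph{integral}
lattices, that is, Euclidean lattices in which all scalar products are
integers. The \emph{norm} of a vector is its squared length, the
\emph{minimum} $\min L$ is the least norm of a nonzero vector, and the
\emph{kissing number} $\tau(L)$ is the number of vectors of this norm.
Throughout, $m\geq2$ is a fixed integer, and
\[ r:=\lfloor m/2\rfloor,\qquad h:=m-r-1=\lceil m/2\rceil-1 . \]

For $m=2$, the classification of root lattices \cite[Ch.~4]{CS} gives a
complete answer. In rank $n$, all but $O(n)$ minimal vectors lie in
components of type $A$ or $D$, and so have the form $\pm e_i\pm e_j$ for an
orthonormal system $(e_i)$. No classification is known for larger~$m$. For
the lattices generated by vectors of norm~$3$ that belong to graphs of large
minimal valency, J.~H.~Koolen, J.~Y.~Yang and Q.~Yang~\cite{KYY} proved an
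embedding theorem. The number of short vectors in integral lattices has
been bounded by O.~Regev and N.~Stephens-Davidowitz~\cite{RS}, and
P.~Yatsyna~\cite{Yatsyna} has applied bounds on the number of minimal
vectors to universal quadratic forms. The right order of magnitude follows
from a theorem of I.~Balla, F.~Dräxler, P.~Keevash and B.~Sudakov on
spherical codes~\cite{BDKS}: an integral lattice of rank $n$ and minimum $m$
has kissing number at most $(r!+o(1))(2n)^{r+1}$. These bounds do not
describe the lattices that come close to them.

Our main results give such a description for every $m$. By
Theorem~\ref{t:coord}, all but $O(n^{r+2/3})$ minimal vectors of an integral
lattice of rank $n$ and minimum $m$ can be written simultaneously in the
form
\[ \pm e_{i_1}\pm\dots\pm e_{i_m}\in\Z^n , \]
and they are shortest relations among $n$ elements of a finite abelian
group. Thus abelian groups yield the largest possible kissing number up to
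a factor $1+O(n^{-1/3})$, and the constant $r!$ above can be replaced by
$(m-r)!/m!$ (Corollary~\ref{c:asympt}). Theorem~\ref{t:inverse} controls the
size of the group. For even $m\geq4$, it says that the kissing number of
$L$ has order $n^{r+1}$ if and only if $L$ contains all minimal vectors of
some $\latt(A,B)$ of minimum~$m$, with $\abs B$ of order $n$ and $\abs A$ of
order $n^{r-1}$. In particular, for $m=4$ the only source of a cubic kissing
number is $\latt(A)$, restricted to a dense subset of~$A$. Finally,
Theorem~\ref{t:four} gives the exact bound
\[ \tau(L)\leq 4\binom n3+2n \]
for $m=4$ and large $n$. Equality holds precisely when the minimal vectors
generate $\latt(A)+2\Z^A$, where $A$ is an elementary abelian $2$-group of
order $n$.

The coordinate vectors $e_i$ need not lie in the lattice, or even in its
real span. We recover them approximately, as centroids of large sets of
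vectors with constant scalar product. To attach a new vector to a large
clique is an idea of A.~J.~Hoffman~\cite{Hoffman}, and cliques play a
similar part in \cite{BDKS,KYY}. Here the step has to be repeated, and exact
integrality is lost the first time it is taken. The tool that allows us to
continue is a sunflower lemma for vectors whose scalar products are only
close to integers (Lemma~\ref{l:sunflower}).
Sections~\ref{sec:rel}--\ref{sec:coord} are elementary.
Section~\ref{sec:group} uses two results from additive combinatorics, and
Section~\ref{sec:four} does not depend on it.

Our constants depend on $m$. If the minimum may grow with $n$, the kissing
number can be as large as $e^{c\sqrt n}$, as shown by T.~Laarhoven and
S.~D.~Kominers~\cite{LK} and by H.~Bennett, M.~Hhan, Z.~Li and
N.~Stephens-Davidowitz~\cite{BHLS}, again with lattices from abelian groups.
We do not settle the open problem of whether it can be
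exponential~\cite{BGS}.

\section{Lattices of relations}\label{sec:rel}

Abelian groups are written additively. Constants implied by $O$ and $\gg$
depend only on~$m$, unless we say otherwise. We write $e_1,\dots,e_n$ for
the standard basis of $\Z^n$ and $\Z X$ for the group generated by a set
$X$ of vectors, and we put $\min\{0\}=\infty$.

\begin{defi}
A \textbf{relation lattice} is the kernel of a homomorphism from $\Z^n$ to
a finite abelian group or, equivalently, a sublattice of finite index in
$\Z^n$. For a subset $B$ of a finite abelian group $A$, we put
\[ \latt(A,B):=\Big\{\,x\in\Z^B:\ \sum_{b\in B}x_b=0,\
   \sum_{b\in B}x_b\,b=0\,\Big\},\qquad \latt(A):=\latt(A,A). \]
\end{defi}

All norms in $\latt(A,B)$ are even, since
$\sum x_b^2\equiv\sum x_b \pmod 2$.

\begin{lemma}\label{l:finite}
Every lattice $\Lambda\subseteq\Z^n$ with $\min\Lambda\geq m$ is contained
in a relation lattice of minimum at least $m$.
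\end{lemma}
\begin{proof}
The finitely many nonzero vectors of norm less than $m$ have nonzero images
in $\Z^n/\Lambda$. As finitely generated abelian groups are residually
finite, these images remain nonzero in some finite quotient $A$. Take the
kernel of $\Z^n\to A$.
\end{proof}

The next two lemmas show that the order $n^{r+1}$ is attained. They are
pigeonhole arguments of a known kind; compare \cite[\S~8]{Bacher} and
\cite{BHLS,LK}.

\begin{lemma}\label{l:pigeon}
If $\min\latt(A,B)\geq2l$, then the number of vectors of norm $2l$ in
$\latt(A,B)$ is at least
\[ \frac1{\abs A}\binom{\abs B}{l}^2-\binom{\abs B}{l}. \]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, there are at least this many ordered
pairs $(U,V)$ of distinct $l$-subsets of $B$ with the same sum. The vector
$1_U-1_V$ is a nonzero element of $\latt(A,B)$. Hence $U$ and $V$ are
disjoint, and this vector has norm $2l$ and determines the pair.
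\end{proof}

\begin{lemma}\label{l:exist}
For all large $n$ there is a relation lattice in $\Z^n$ with minimum $m$ and
kissing number $\gg n^{r+1}$.
\end{lemma}
\begin{proof}
Choose a prime $p>m$ with $n/2\leq p\leq n$, and divide $\F_p$ into $m$
blocks of size at least $\lfloor p/m\rfloor$. Put
$\beta(b)=(b,b^2,\dots,b^h)\in\F_p^h$. For $c\in\F_p^h$, let $\Lambda_c$
consist of those $x\in\Z^{\F_p}$ whose $m$ block sums have a common
value~$k$ and which satisfy $\sum_b x_b\beta(b)=kc$.

Let $0\neq x\in\Lambda_c$. If $k\neq0$, then $\norm x^2\geq m$. If $k=0$,
then the positive and negative parts of $x$ are different multisets of the
same size $l$, whose first $h$ power sums agree. Newton's identities force
$l>h$, so $\norm x^2\geq2h+2\geq m$. For a suitable $c$, the lattice
$\Lambda_c$ contains at least $\lfloor p/m\rfloor^m/p^h\gg n^{r+1}$ of the
vectors with a single entry~$1$ in each block and zeros elsewhere. Now embed
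$\Z^{\F_p}$ in $\Z^n$ and apply Lemma~\ref{l:finite}.
\end{proof}

\section{Sunflowers}\label{sec:sun}

\begin{defi}
Let $0\leq\eps\leq1/4$. A finite set $X\subset\R^n$ is
\textbf{$\eps$-integral} if, for all $x,y\in X$, the scalar product
$\skp xy$ is within $\eps$ of an integer $[x,y]$, and $[x,x]\leq m$. Such a
set is \textbf{$s$-separated} if $[x,x]>s$ for all $x\in X$ and
$[x,y]\leq s$ for all distinct $x,y\in X$. It is a \textbf{sunflower of
level $s$} if, moreover, $[x,y]=s$ for all distinct $x,y\in X$. We write
$\omega_j(X)$ for the largest size of a sunflower of level $j$ contained
in~$X$.
\end{defi}

Every vector in the convex hull of an $\eps$-integral set has norm at most
$2m$. Distinct minimal vectors $x,y$ of an integral lattice of minimum $m$
satisfy $\norm{x-y}^2\geq m$. So the minimal vectors form a $0$-integral,
$r$-separated set.

We need two standard estimates; for the second, see~\cite{Alon}.

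\begin{lemma}\label{l:standard}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $u_1,\dots,u_k$ have norm at most $a$ and
$\skp{u_i}{u_j}\leq-b<0$ for $i\neq j$, then $k\leq1+a/b$.
\item[\textup{(ii)}] Let $G$ be a real symmetric $k\times k$ matrix of rank
at most $d$, with diagonal entries at least $1/2$ and all other entries of
absolute value at most $\eps$. If $8\eps^2d\leq1$, then
$k\leq d+8\eps^2d^2\leq2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), expand $\norm{\sum u_i}^2\geq0$. For (ii), rescale rows and columns
symmetrically so that the diagonal entries are $1$. The other entries are
then at most $2\eps$ in absolute value, and
$k^2=(\operatorname{tr}G)^2\leq d\operatorname{tr}(G^2)
\leq d(k+4\eps^2k^2)$. Thus $k\leq d/(1-4\eps^2d)\leq d(1+8\eps^2d)$.
\end{proof}

Put
\[ \eta:=\frac1{256m},\qquad \eps_0:=\frac\eta4 . \]
For vectors with entries $0$ and $1$, the following is a form of the
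sunflower lemma of Erdős and Rado~\cite{ER}. Their proof fixes one
coordinate at a time. Since we have no coordinates yet, we measure progress
by the distance of the convex hull from the origin.

\begin{lemma}\label{l:sunflower}
Let $X\neq\emptyset$ be $\eps$-integral and $s$-separated, where
$\eps\leq\eps_0$ and $s\geq0$. Then
\[ \abs X=O\big(\omega_0(X)\,\omega_1(X)\dotsm\omega_s(X)\big). \]
\end{lemma}
\begin{proof}
Write $\omega_j=\omega_j(X)$, so that $\omega_j\geq1$ for $0\leq j\leq s$.
For nonempty $Y\subseteq X$, let $z(Y)$ be the point of the convex hull of
$Y$ closest to $0$, and let $\nu(Y)=\norm{z(Y)}^2\leq2m$.

Fix $Y$, and write $z=z(Y)$ and $\nu=\nu(Y)$. Then $\skp yz\geq\nu$ for all
$y$ in the convex hull of~$Y$. It follows that
\begin{equation}\label{e:progress}
 \nu(Y')\geq\nu+\norm{z(Y')-z}^2
 \qquad\text{for }\emptyset\neq Y'\subseteq Y,
\end{equation}
and that
\begin{equation}\label{e:centre}
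 \skp{x-z}{y-z}\leq\skp xy-\nu\qquad\text{for }x,y\in Y .
\end{equation}
In particular, $\norm{x-z}^2\leq2m$ for $x\in Y$.

Let $j=\lfloor\nu+\eta\rfloor$ and $g=j+1-\nu$, so that $\nu\geq j-\eta$ and
$g>\eta$. Put
\[ Y_*=\{\,y\in Y:\skp yz\geq\nu+g/2\,\}. \]
Let $K$ be a maximal subset of $Y\setminus Y_*$ such that $[x,y]\leq j$ for
all distinct $x,y\in K$. For $y\in K$, put
$Y_y=\{\,x\in Y:[x,y]\geq j+1\,\}$. By maximality,
\begin{equation}\label{e:cover}
 Y=K\cup Y_*\cup\bigcup_{y\in K}Y_y .
\end{equation}
Call the nonempty sets among $Y_*$ and the $Y_y$ the \emph{children} of $Y$.
If $Y_*$ is a child, then $\skp{z(Y_*)-z}{z}\geq g/2$. If $Y_y$ is a child,
then $\skp{z(Y_y)-z}{y}\geq g/2-\eps\geq g/4$. So \eqref{e:progress} shows
that every child $Y'$ satisfies
\begin{equation}\label{e:child}
 \nu(Y')\geq\nu+\frac{g^2}{32m}\geq\nu+\frac{\eta^2}{32m}.
\end{equation}

Next we bound $\abs K$. Let $C=1+4m/\eta$, and call $Y$ \emph{critical} if
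$j\leq s$ and $\nu<j+\eta$. Suppose that $Y$ is not critical, and let
$x,y\in K$ be distinct. The right hand side of \eqref{e:centre} is at most
$\eps-\eta$ if $\nu\geq j+\eta$, and at most $-1+\eta+\eps$ if $j>s$. In
both cases it is at most $-\eta/2$, so $\abs K\leq C$ by
Lemma~\ref{l:standard}(i).

Now suppose that $Y$ is critical. For distinct $x,y\in K$, we get from
\eqref{e:centre} that $\skp{x-z}{y-z}\leq2\eta$, and that
$\skp{x-z}{y-z}\leq-1/2$ when $[x,y]<j$. Fix $y\in K$. Suppose there are $d$
elements $x\in K$ with $[x,y]<j$, and let $w$ be the sum of the
corresponding vectors $x-z$. Then
\[ d^2/4\leq\skp{w}{y-z}^2\leq2m\,(2md+2\eta d^2)\leq4m^2d+d^2/8, \]
and thus $d\leq32m^2$. A greedy choice now gives a sunflower of level $j$ in
$K$ with at least $\abs K/(32m^2+1)$ elements. Hence $\abs K\leq C\omega_j$.
Also $g>1/2$ in this case, so by \eqref{e:child} every child $Y'$ satisfies
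\[ \nu(Y')\geq j-\eta+\frac1{128m}=j+\eta . \]

Let $W(Y)$ be the product of the $\omega_i$ with $0\leq i\leq s$ and
$\nu(Y)<i+\eta$. For each child $Y'$ we have $W(Y')\leq W(Y)$, and even
$\omega_jW(Y')\leq W(Y)$ when $Y$ is critical. In either case,
$\abs K\leq CW(Y)$ and $(\abs K+1)W(Y')\leq2CW(Y)$. By \eqref{e:cover},
\eqref{e:child} and induction on $k\geq0$, we obtain
\[ \abs Y\leq(3C)^k\,W(Y)\qquad\text{whenever}\qquad
   \nu(Y)>2m-\frac{k\eta^2}{32m}. \]
(For $k=0$ there is no such $Y$.) For some $k$ depending only on $m$, this
applies to $Y=X$.
\end{proof}

\begin{cor}\label{c:count}
Let $X\subset\R^n$ be $\eps$-integral and $s$-separated, where $s\geq0$,
$\eps\leq\eps_0$ and $16\eps^2n\leq1$. Then $\abs X=O(n^{s+1})$. If
$s\geq1$, then also $\abs X=O(\omega_1(X)\,n^s)$.
\end{cor}
\begin{proof}
Subtract $j$ from each entry of the Gram matrix of a sunflower of level $j$.
The resulting matrix has rank at most $n+1$, so
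Lemma~\ref{l:standard}(ii) gives $\omega_j(X)\leq2(n+1)$. Now apply
Lemma~\ref{l:sunflower}.
\end{proof}

For $\eps=0$, the first bound also follows from~\cite{BDKS}.

\begin{cor}\label{c:coset}
Let $\Lambda\subseteq\Z^n$ with $\min\Lambda\geq m$, and let
$0\leq b\leq m$. Each coset of $\Lambda$ in $\Z^n$ contains
$O(n^{\max(b-h,\,0)})$ vectors of norm $b$.
\end{cor}
\begin{proof}
Two distinct vectors of this kind have scalar product at most
$b-\lceil m/2\rceil=b-h-1$. Use Corollary~\ref{c:count} if $b>h$, and
Lemma~\ref{l:standard}(i) otherwise.
\end{proof}

The next lemma says that the centroid of a large sunflower has nearly
integral scalar products.

\begin{lemma}\label{l:centroid}
Let $K$ be an $\eps$-integral sunflower of level $1$ with $t$ elements,
where $\eps\leq\eps_0$, and let $u=\frac1t\sum_{x\in K}x$. Let $y$ be a
vector of norm at most $2m$ such that each $\skp xy$ with $x\in K$ is within
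$\eps'\leq1/4$ of an integer. Then $\skp uy$ is within $\eps'+O(1/t)$ of an
integer.
\end{lemma}
\begin{proof}
Let $k=32m^2+1$. We may assume that $t\geq2k$. Number the elements
$x_1,\dots,x_t$ of $K$ so that $\skp{x_i}y$ is nondecreasing, and put
$w=\sum_{i=1}^k(x_{t+1-i}-x_i)$. The coefficients in $w$ add up to zero, so
we may subtract $1$ from all scalar products when expanding $\norm w^2$.
This gives $\norm w^2\leq2km+4k^2\eps$.

If $\skp{x_k}y$ and $\skp{x_{t+1-k}}y$ had different nearest integers, then
we would have $\skp wy\geq k/2$, and hence
\[ k^2/4\leq2m\,(2km+4k^2\eps)\leq4m^2k+k^2/8 . \]
This contradicts $k>32m^2$. Thus all but at most $2k$ of the numbers
$\skp{x_i}y$ are within $\eps'$ of one and the same integer. As all of them
lie in $[-2m,2m]$, the claim follows.
\end{proof}

\section{Coordinates for minimal vectors}\label{sec:coord}

Let $L\subset\R^n$ be an integral lattice of rank $n$ and minimum $m$, and
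let $S$ be its set of minimal vectors. Until Theorem~\ref{t:coord}, we
assume that $n$ is large in terms of $m$, and we put
\[ t:=\lceil n^{2/3}\rceil . \]
We call a set \emph{almost integral} if it is $\eps$-integral with
$\eps=O(1/t)$. The construction below has $m$ stages, and each stage
enlarges the implied constant in a way that depends only on~$m$. So the
conditions on $\eps$ in Section~\ref{sec:sun} hold throughout. Moreover, if
$v$ and $w$ are signed sums of $O(1)$ elements of an almost integral set,
then $\skp vw$ is within $O(1/t)$ of an integer $[v,w]$, and this integer
can be computed by bilinear expansion.

A \textbf{frame} is a finite set $E\subset\R^n$ such that $S\cup E$ is
almost integral, $[e,e]=1$ for $e\in E$, and $[e,f]=0$ for distinct
$e,f\in E$. By Lemma~\ref{l:standard}(ii), every frame satisfies
\begin{equation}\label{e:framesize}
 \abs E\leq n+O(n^2/t^2)=n+O(n^{2/3}).
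\end{equation}
We define the \emph{coordinates} and the \emph{remainder} of $x\in S$ by
\[ \phi_E(x):=([x,e])_{e\in E}\in\Z^E,\qquad
   p_E(x):=x-\sum_{e\in E}[x,e]\,e . \]

\begin{lemma}\label{l:bessel}
Let $E$ be a frame. Then $\norm{\phi_E(x)}^2\leq m$ for $x\in S$, and the
set $S\cup E\cup p_E(S)$ is almost integral. For $x,y\in S$ and $e\in E$, we
have $[p_E(x),e]=0$ and
\begin{equation}\label{e:split}
 \skp xy=\skp{\phi_E(x)}{\phi_E(y)}+[p_E(x),p_E(y)].
\end{equation}
\end{lemma}
\begin{proof}
If $F\subseteq E$ has at most $m+1$ elements, then
\[ 0\leq\norm[\Big]{x-\sum_{e\in F}[x,e]\,e}^2
    =m-\sum_{e\in F}[x,e]^2+O(1/t), \]
so $\sum_{e\in F}[x,e]^2\leq m$. Hence at most $m$ coordinates of $x$ are
nonzero, and their squares add up to at most $m$. The other claims follow by
bilinear expansion.
\end{proof}

\begin{lemma}\label{l:extend}
Every frame $E$ is contained in a frame $E'$ with the following property.
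Let $x\in S$, and suppose that $[p_E(x),p_E(x)]=1$, or that $p_E(x)$ belongs
to a sunflower of level $1$ and size $t$ in $p_E(S)$. Then
$\norm{\phi_{E'}(x)}^2>\norm{\phi_E(x)}^2$.
\end{lemma}
\begin{proof}
Let $U$ consist of all $p\in p_E(S)$ with $[p,p]=1$, together with the
centroids of all sunflowers of level $1$ and size $t$ in $p_E(S)$. Apply
Lemma~\ref{l:centroid}, first with $y\in S\cup E\cup p_E(S)$, and then with
$y$ one of the centroids. This shows that $S\cup E\cup p_E(S)\cup U$ is
almost integral. If $u$ is the centroid of such a sunflower $K$, then
$\skp pu=1+O(1/t)$ for $p\in K$. By averaging, we see that $[u,u]=1$ and
$[u,e]=0$ for all $u\in U$ and $e\in E$.

Choose a maximal subset $F\subseteq U$ with $[f,f']=0$ for all distinct
$f,f'\in F$. Then $E'=E\cup F$ is a frame. For $x$ as in the statement, there
is $u\in U$ with $[p_E(x),u]=1$. By maximality, $[u,f]\neq0$ for some
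$f\in F$. Then $\norm{u\mp f}^2=O(1/t)$ for one choice of sign, and so
$[x,f]=[p_E(x),f]=\pm1$.
\end{proof}

\begin{lemma}\label{l:stuck}
For $E$ and $E'$ as in Lemma~\ref{l:extend}, the number of $x\in S$ with
$\norm{\phi_{E'}(x)}^2=\norm{\phi_E(x)}^2<m$ is $O(tn^r)$.
\end{lemma}
\begin{proof}
Write $p=p_E$ and $\phi=\phi_E$. Fix $d$ with $1\leq d\leq m$, and let $X$
be the set of those $x$ in question for which $[p(x),p(x)]=d$. By
Lemma~\ref{l:extend}, the set $X$ is empty if $d=1$, and in any case
$\omega_1(p(X))<t$.

Suppose first that $d>r$. Choose independent uniform signs $\sigma_e$ for
$e\in E$. For each $x\in X$, we have $\sigma_e[x,e]\geq0$ for all $e$ with
probability at least $2^{-m}$. So there is $X'\subseteq X$ with
$\abs{X'}\geq2^{-m}\abs X$ and $\skp{\phi(x)}{\phi(y)}\geq0$ for all
$x,y\in X'$. By \eqref{e:split}, distinct $x,y\in X'$ satisfy
$[p(x),p(y)]\leq r<d$. Thus $p$ is injective on $X'$, and $p(X')$ is
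$r$-separated. Corollary~\ref{c:count} gives $\abs{X'}=O(tn^r)$.

Now suppose that $2\leq d\leq r$. Let $R$ be a maximal $(d-1)$-separated
subset of $p(X)$. Then $\abs R=O(tn^{d-1})$ by Corollary~\ref{c:count}. For
$q\in R$, put $X_q=\{\,x\in X:[p(x),q]\geq d\,\}$. These sets cover $X$. For
$x\in X_q$ we have $\norm{p(x)-q}^2=O(1/t)$. Hence distinct $x,y\in X_q$
satisfy $[p(x),p(y)]=d$, and \eqref{e:split} yields
\[ \skp{\phi(x)}{\phi(y)}\leq r-d<m-d=\norm{\phi(x)}^2 . \]
So $\phi$ maps $X_q$ injectively onto an $(r-d)$-separated subset of $\Z^E$.
By Corollary~\ref{c:count} and \eqref{e:framesize}, we get
$\abs{X_q}=O(n^{r-d+1})$. Again $\abs X=O(tn^r)$.
\end{proof}

\begin{thm}\label{t:coord}
Let $L$ be an integral lattice of rank $n$ and minimum $m\geq2$, and let $S$
be its set of minimal vectors. Then there are a subset $S'\subseteq S$ with
\[ \abs{S\setminus S'}=O(n^{r+2/3}) \]
and an isometric embedding $\phi\colon\Z S'\to\Z^n$ with
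$\phi(S')\subseteq\{0,\pm1\}^n$. The image of $\phi$ is contained in a
relation lattice of minimum at least $m$.
\end{thm}
\begin{proof}
For bounded $n$ we can take $S'=\emptyset$, by Corollary~\ref{c:count}. So
let $n$ be large. Starting from $E_0=\emptyset$, apply
Lemma~\ref{l:extend} $m$ times to obtain frames
$E_0\subseteq E_1\subseteq\dots\subseteq E_m=:E$. Put $\phi=\phi_E$, and let
$S''$ be the set of $x\in S$ with $\norm{\phi(x)}^2=m$. If $x\notin S''$,
then the $m+1$ integers $\norm{\phi_{E_k}(x)}^2$ are nondecreasing and lie
between $0$ and $m-1$, so two consecutive ones are equal. By
Lemma~\ref{l:stuck}, we have $\abs{S\setminus S''}=O(tn^r)$.

For $x\in S''$, the remainder $p_E(x)$ has norm $O(1/t)$. Therefore
\eqref{e:split} gives the exact equality
\[ \skp xy=\skp{\phi(x)}{\phi(y)}\qquad\text{for all }x,y\in S''. \]
So $\phi$ extends to an isometry from $\Z S''$ onto a lattice
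$\Lambda\subseteq\Z^E$, and $\min\Lambda\geq m$.

Fix $e\in E$ and an integer $c\neq0$. Consider the vectors in $\phi(S'')$
whose entry at $e$ is $c$. After this entry is replaced by zero, they have
norm $m-c^2$ and lie in a single coset of $\Lambda$. By
Corollary~\ref{c:coset}, their number is $O(n^{\max(r+1-c^2,\,0)})$. This is
$O(n^r)$ for $\abs c=1$ and $O(n^{r-1})$ for $\abs c\geq2$. We discard the
$O(n^r)$ vectors that have an entry outside $\{0,\pm1\}$. If $\abs E>n$, we
also choose $\abs E-n$ coordinates and discard all vectors that are nonzero
in one of them. By \eqref{e:framesize}, these are $O(n^{r+2/3})$ in number.
The remaining set $S'$ uses at most $n$ coordinates. The last assertion
follows from Lemma~\ref{l:finite}.
\end{proof}

Let $\kappa_m(n)$ be the largest kissing number of an integral lattice of
rank $n$ and minimum $m$. Let $\kappa_m^{\mathrm{ab}}(n)$ be the same
maximum, taken over relation lattices in $\Z^n$ only.

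\begin{cor}\label{c:asympt}
For large $n$, we have
$\kappa_m(n)=\big(1+O(n^{-1/3})\big)\,\kappa_m^{\mathrm{ab}}(n)$ and
\[ \kappa_m(n)\leq\big(1+O(n^{-1/3})\big)\,\frac{(m-r)!}{m!}\,(2n)^{r+1}. \]
\end{cor}
\begin{proof}
Theorem~\ref{t:coord} gives
$0\leq\kappa_m(n)-\kappa_m^{\mathrm{ab}}(n)=O(n^{r+2/3})$, and
Lemma~\ref{l:exist} gives $\kappa_m^{\mathrm{ab}}(n)\gg n^{r+1}$. This proves
the first claim.

Let $u\in\{0,\pm1\}^n$ have norm $r+1$, and consider the $x\in\phi(S')$ that
agree with $u$ on its support. The vectors $x-u$ have norm $m-r-1$ and
pairwise scalar products at most $-1$. By Lemma~\ref{l:standard}(i), there
are at most $m-r$ of them. Counting the pairs $(u,x)$ gives
\[ \binom m{r+1}\abs{S'}\leq(m-r)\,2^{r+1}\binom n{r+1}, \]
and the second claim follows.
\end{proof}

\begin{remark}
The constant $(m-r)!/m!$ is best possible for $m\leq4$. For $m=2$ this is
shown by the root lattices $D_n$. For $m=3$ and $m=4$, it is shown by the
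preimages in $\Z^n$ of the binary Hamming codes and of the extended Hamming
codes.

One cannot take $S'=S$ in Theorem~\ref{t:coord}, even when $\tau(L)$ has
order $n^{r+1}$. For $m=4$, we can add the Leech lattice as an orthogonal
summand. It is generated by its minimal vectors, and being unimodular
without vectors of norm~$1$, it embeds in no $\Z^N$. We do not know whether
the error term $O(n^{r+2/3})$ can be lowered to $O(n^r)$ if $O(n)$
coordinates are allowed.
\end{remark}

\section{The size of the group}\label{sec:group}

The group provided by Lemma~\ref{l:finite} may be very large. In the other
direction, if $\min\latt(A,B)\geq m$, then the $h$-subsets of $B$ have
distinct sums, so $\abs A\geq\binom{\abs B}h$. The sets of Bose and
Chowla~\cite{BC} meet this bound up to a constant factor. We now show that a
set of this density is present in every lattice with kissing number of
order $n^{r+1}$.

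A bijection $\theta$ between subsets of abelian groups is a \emph{Freiman
$l$-isomorphism} if
\[ a_1+\dots+a_l=b_1+\dots+b_l\iff
   \theta(a_1)+\dots+\theta(a_l)=\theta(b_1)+\dots+\theta(b_l). \]
The same equivalence then holds for sums with fewer than $l$ terms on each
side. We quote two results about a finite nonempty subset $D$ of an
arbitrary abelian group.

\begin{itemize}
\item[(A)] (Balog--Szemerédi--Gowers; see \cite[\S~2.5]{TV}.) Suppose that
$a+b=c+d$ has at least $\abs D^3/K$ solutions in $D$. Then there is
$D'\subseteq D$ with $\abs{D'}\geq\abs D/K'$ and
$\abs{D'+D'}\leq K'\abs{D'}$, where $K'$ depends only on $K$.
\item[(B)] (Green--Ruzsa \cite[Proposition~1.2]{GR}.) Suppose that
$\abs{D+D}\leq K\abs D$, and let $l\geq2$. Then $D$ is Freiman
$l$-isomorphic to a subset of a finite abelian group of order at most
$K'\abs D$, where $K'$ depends only on $K$ and $l$.
\end{itemize}

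\begin{lemma}\label{l:walk}
Let $\Lambda\subseteq\Z^n$ with $\min\Lambda\geq m$. The number of sequences
of $2h$ vectors from $\{\pm e_1,\dots,\pm e_n\}$ with sum in $\Lambda$ is
$O(n^h)$.
\end{lemma}
\begin{proof}
Consider the sequences in which $a$ indices occur more than once and $b$
indices occur exactly once. Then $2a+b\leq2h$. The terms with repeated
indices, with their signs and positions, can be chosen in $O(n^a)$ ways. The
sum of the other terms has norm $b$ and lies in a given coset of $\Lambda$,
and it determines these terms up to order. By Corollary~\ref{c:coset}, there
are $O(n^{\max(a+b-h,\,a)})$ sequences of this kind. The exponent is at
most~$h$.
\end{proof}

\begin{thm}\label{t:inverse}
Let $m\geq3$.
\begin{enumerate}
\item[\textup{(i)}] For every $\delta>0$ there is $c=c(m,\delta)>0$ with the
following property. Let $L$ be an integral lattice of rank $n\geq1/c$ and
minimum $m$ with $\tau(L)\geq\delta n^{r+1}$. Then there are a finite abelian
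group $A$ and a subset $B\subseteq A$ with
\begin{equation}\label{e:AB}
 \abs B\geq cn,\qquad\abs A\leq n^h/c,\qquad\min\latt(A,B)=2h+2,
\end{equation}
such that the lattice generated by the minimal vectors of $\latt(A,B)$ is
isometric to a sublattice of $L$.
\item[\textup{(ii)}] Conversely, let $m$ be even and $c>0$. There is
$\delta=\delta(m,c)>0$ such that, for all large $n$, every lattice $L$ of
minimum $m$ with a sublattice as in \textup{(i)} satisfies
$\tau(L)\geq\delta n^{r+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $A$ and $B$ satisfy the two inequalities in \eqref{e:AB} and
that $\min\latt(A,B)\geq2h+2$. For large $n$, Lemma~\ref{l:pigeon} with
$l=h+1$ yields at least $\delta(m,c)\,n^{h+2}$ vectors of norm $2h+2$, where
$\delta(m,c)>0$. When $m$ is even, $2h+2=m$ and $h+2=r+1$. This proves (ii).

We turn to (i). Implied constants may now depend on $\delta$ as well, and we
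assume that $n$ is large. Take $S'$ and $\phi$ from Theorem~\ref{t:coord},
so that $\abs{S'}\gg n^{r+1}$. Put $\Lambda=\phi(\Z S')$ and
$G=\Z^n/\Lambda$, and let $g_i\in G$ be the image of $e_i$. The $g_i$ are
distinct, because $m>2$. Let $\mu$ be the distribution of $\pm g_i$ for a
uniformly random sign and index. Write $\mu_k$ for its $k$-fold convolution,
and put
\[ q_k:=\norm{\mu_k}_2^2=\mu_{2k}(0). \]
Since $\mu$ is symmetric, the Cauchy--Schwarz inequality gives
$\mu_{k+l}(0)^2\leq q_kq_l$. In particular, $q_k^2\leq q_{k-1}q_{k+1}$.

By Lemma~\ref{l:walk}, we have $q_h=O(n^{-h})$. On the other hand,
\[ \mu_m(0)\geq\abs{S'}\,(2n)^{-m}\gg n^{-h}. \]
If $m=2h+2$, this says that $q_{h+1}\gg n^{-h}$. If $m=2h+1$, the same
follows from $\mu_m(0)^2\leq q_hq_{h+1}$. As the ratios $q_{k+1}/q_k$ are
nondecreasing, we conclude that
\[ q_{2h}\geq q_{h+1}\,(q_{h+1}/q_h)^{h-1}\gg n^{-h}. \]
Thus $f:=\mu_h$ is supported on at most $(2n)^h$ points and satisfies
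\[ \norm f_1=1,\qquad\norm f_2^2=O(n^{-h}),\qquad
   \norm{f*f}_2^2\gg n^{-h}. \]

For a constant $K$, let
$D=\{\,g\in G:K^{-1}n^{-h}\leq f(g)\leq Kn^{-h}\,\}$, and let
$f_D=f\cdot1_D$. The values of $f$ above this range add up to at most
$\norm f_2^2\,n^h/K$, and those below it to at most $2^h/K$. So
$\norm{f-f_D}_1=O(1/K)$, with an implied constant independent of $K$. By
Young's inequality,
\[ \norm{f*f-f_D*f_D}_2\leq2\,\norm{f-f_D}_1\norm f_2=O(n^{-h/2}/K). \]
Fix $K=O(1)$ so large that $\norm{f_D*f_D}_2^2\gg n^{-h}$. Since
$f_D\leq Kn^{-h}1_D$, the number of solutions of $a_1+a_2=a_3+a_4$ in $D$ is
$\gg n^{3h}$. This number is at most $\abs D^3$, so
$n^h\ll\abs D\leq(2n)^h$.

By (A), there is $D'\subseteq D$ with $\abs{D'}\gg n^h$ and
$\abs{D'+D'}=O(\abs{D'})$. The definition of $D$ gives
\[ \sum_{g\in G}\mu_{h-1}(g)\,\mu(D'-g)=f(D')\gg1, \]
so $\mu(D'-g)\gg1$ for some $g\in G$. Hence one of the two sets
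$D''=\pm(D'-g)$ has the property that $I=\{\,i:g_i\in D''\,\}$ has size
$\gg n$.

By (B), there is a Freiman $(h+1)$-isomorphism $\theta$ from $D''$ onto a
subset of a finite abelian group $A$ of order $O(n^h)$. Let
$B=\{\,\theta(g_i):i\in I\,\}$, and identify $\Z^B$ with
$\Z^I\subseteq\Z^n$. If $x\in\Z^I$ has coordinate sum zero and norm at most
$2h+2$, then its positive entries add up to at most $h+1$. For such $x$ we
therefore have
\[ x\in\latt(A,B)\iff\sum_{i\in I}x_ig_i=0\iff x\in\Lambda . \]
As $\min\Lambda\geq m>2h$ and all norms in $\latt(A,B)$ are even, we get
$\min\latt(A,B)\geq2h+2$. Equality holds by the first paragraph of the
proof. Finally, all minimal vectors of $\latt(A,B)$ lie in $\Lambda$, which
is isometric to the sublattice $\Z S'$ of $L$.
\end{proof}

\section{Minimum four}\label{sec:four}

In this section $m=4$, so that $r=2$ and $h=1$. We put
\[ T(n):=4\binom n3+2n . \]
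A \emph{$k$-vector} is an element of $\{0,\pm1\}^n$ of norm $k$. The vectors
of norm $4$ in $\Z^n$ are the $4$-vectors and the vectors $\pm2e_i$. For an
elementary abelian $2$-group $A$, we have
\begin{equation}\label{e:hamming}
 \latt(A)+2\Z^A=\Big\{\,x\in\Z^A:\ \sum_a x_a\text{ is even},\
 \sum_a x_aa=0\,\Big\}.
\end{equation}
This is the preimage in $\Z^A$ of the extended Hamming code of length
$\abs A$. We first treat sublattices of $\Z^n$.

\begin{lemma}\label{l:fourZ}
Let $n\geq4$, and let $\Lambda\subseteq\Z^n$ with $\min\Lambda\geq4$. Let
$w$ be the number of $4$-vectors in $\Lambda$, and let
$I=\{\,i:2e_i\in\Lambda\,\}$.
\begin{enumerate}
\item[\textup{(i)}] Each index lies in the support of at most $\frac83n^2$
of the $4$-vectors in $\Lambda$, and $w\leq\frac13n^2(n+\abs I)$.
\item[\textup{(ii)}] $\Lambda$ has at most $T(n)$ vectors of norm $4$.
Equality holds if and only if they generate $\latt(A)+2\Z^A$, for some
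identification of the coordinates with an elementary abelian $2$-group~$A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct $1$-vectors in the same coset of $\Lambda$ must be $e_i$ and
$-e_i$ with $i\in I$. So each of the $4\binom n2$ $2$-vectors extends to at
most two $3$-vectors in a given coset. Hence a coset contains at most
$\frac43n^2$ $3$-vectors. Applied to the cosets of $e_i$ and $-e_i$, this
gives the first claim in (i).

Likewise, each of the $8\binom n3$ $3$-vectors extends to at most two
$4$-vectors in $\Lambda$. If there are two extensions, then the $3$-vector
lies in the coset of some $e_i$ with $i\in I$. Therefore
\[ 4w\leq8\binom n3+\tfrac43n^2\abs I
   \qquad\text{and}\qquad 4w\leq16\binom n3 . \]
This proves (i) and the bound in (ii).

For the case of equality, we may assume that $\Lambda$ is generated by its
vectors of norm~$4$. Then all coordinate sums in $\Lambda$ are even.
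Equality holds exactly when $2\Z^n\subseteq\Lambda$ and every $3$-vector has
two extensions. This is the case for the lattice \eqref{e:hamming}.
Conversely, if it is the case, then $\Z^n/\Lambda$ is an elementary abelian
$2$-group. The images $g_i$ of the $e_i$ are distinct, and the sum of any
three of them is again one of them. So $A=\{\,g_i-g_1:1\leq i\leq n\,\}$ is
a subgroup of order $n$. A vector $x$ with even coordinate sum lies in
$\Lambda$ if and only if $\sum x_i(g_i-g_1)=0$. Thus $\Lambda$ is the
lattice \eqref{e:hamming}.
\end{proof}

To pass from the asymptotic Theorem~\ref{t:coord} to an exact bound, we show
that in a lattice with at least $T(n)$ minimal vectors, most coordinate
vectors have integral scalar products with \emph{all} minimal vectors.

\begin{lemma}\label{l:trueframe}
Let $n$ be large, and let $L$ be an integral lattice of rank $n$ and
minimum~$4$ with $\tau(L)\geq T(n)$. Then the set $S$ of minimal vectors of
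$L$ is contained in an orthogonal sum $\Z^N\perp M$ of rank at most $n$,
where $N=n-O(n^{2/3})$ and $M$ is an integral lattice without vectors of
norm~$1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:coord}, a sublattice of $L$ can be identified with a
lattice $\Lambda\subseteq\Z^n$ that contains at least
$\frac23n^3-O(n^{8/3})$ $4$-vectors. Let $I=\{\,i:2e_i\in\Lambda\,\}$.
Lemma~\ref{l:fourZ}(i) shows that $\abs I=n-O(n^{2/3})$. It then shows that
the set $Q$ of $4$-vectors in $\Lambda$ with support in $I$ still has at
least $\frac23n^3-O(n^{8/3})$ elements. Let $J\subseteq I$ be the set of
indices that lie in the support of more than $n^2$ elements of $Q$. From
\[ 4\abs Q\leq\tfrac83n^2\abs J+n^2(n-\abs J) \]
we obtain $\abs J=n-O(n^{2/3})$.

The vectors $e_i$ with $i\in I$ form an orthonormal system in $\frac12L$.
Let $y\in S$. The numbers $\skp y{e_i}$ with $i\in I$ lie in $\frac12\Z$,
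and their squares add up to at most $4$. So at most $16$ of them are
nonzero. By Corollary~\ref{c:coset}, two given indices lie together in the
support of only $O(n)$ elements of $Q$. Hence for each $j\in J$ there is
$x\in Q$ with $x_j=\pm1$ such that $\skp y{e_i}=0$ for the three other
indices $i$ in the support of $x$. It follows that
$\skp y{e_j}=\pm\skp yx\in\Z$.

Thus $S$ and the $e_j$ with $j\in J$ generate an integral sublattice of
$\frac12L$. In an integral lattice, the vectors of norm $1$ span an
orthogonal summand $\Z^N$, and here $N\geq\abs J$.
\end{proof}

\begin{thm}\label{t:four}
There is $n_0$ such that every integral lattice $L$ of rank $n\geq n_0$ and
minimum~$4$ satisfies
\[ \tau(L)\leq4\binom n3+2n . \]
Equality holds if and only if the minimal vectors of $L$ generate a lattice
isometric to $\latt(A)+2\Z^A$, where $A$ is an elementary abelian $2$-group
of order $n$.
\end{thm}
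\begin{proof}
By Lemma~\ref{l:fourZ}(ii), the lattices described have kissing number
$T(n)$. Now suppose that $\tau(L)\geq T(n)$, and let
$S\subset\Z^N\perp M$ be as in Lemma~\ref{l:trueframe}. Put $k=n-N$. Then
$k=O(n^{2/3})$, and $M$ has rank at most $k$.

Assume that $k\geq1$. Write the elements of $S$ as $u+v$ with $u\in\Z^N$ and
$v\in M$. By Lemma~\ref{l:fourZ}(ii), applied to $L\cap\Z^N$, at most $T(N)$
of them have $v=0$. For fixed $v\neq0$, the possible vectors $u$ lie in one
coset of $L\cap\Z^N$. By Corollary~\ref{c:coset}, there are $O(n)$ of them
if $v$ has norm~$2$, and $O(1)$ if $v$ has norm $3$ or $4$.

The vectors of norm $2$ in $M$ form a $1$-separated set. The vectors of norm
$3$ in $M$ form a $2$-separated set, and so does $S\cap M$. By
Corollary~\ref{c:count}, these three sets have $O(k^2)$, $O(k^3)$ and
$O(k^3)$ elements. Hence
\[ \tau(L)\leq T(N)+O(k^2n)=T(N)+O(kn^{5/3}). \]
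On the other hand, $T(n)-T(N)\geq4k\binom N2\geq kn^2$ for large $n$. This
contradicts $\tau(L)\geq T(n)$.

So $k=0$ and $S\subset\Z^n$. The theorem now follows from
Lemma~\ref{l:fourZ}(ii), applied to $\Z S$.
\end{proof}

\begin{remark}
Some lower bound on $n$ is necessary. The Barnes--Wall lattice of rank $16$
and the Leech lattice are integral of minimum $4$, with kissing numbers
$4320$ and $196560$ \cite[Ch.~4]{CS}, whereas $T(16)=2272$ and $T(24)=8144$.
The proof gives an effective value of $n_0$, but a very large one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{Perturbed identity matrices have high rank:
proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem{Bacher} R.~Bacher, \emph{Constructions of some perfect integral
lattices with minimum $4$}, J. Théor. Nombres Bordeaux \textbf{27} (2015),
655--687.

\bibitem{BDKS} I.~Balla, F.~Dräxler, P.~Keevash and B.~Sudakov,
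\emph{Equiangular lines and spherical codes in Euclidean space}, Invent.
Math. \textbf{211} (2018), 179--212.

\bibitem{Barnes} E.~S.~Barnes, \emph{The perfect and extreme senary forms},
Canad. J. Math. \textbf{9} (1957), 235--242.

\bibitem{BGS} H.~Bennett, A.~Golovnev and N.~Stephens-Davidowitz,
\emph{Difficulties constructing lattices with exponential kissing number
from codes}, arXiv:2410.16660.

\bibitem{BHLS} H.~Bennett, M.~Hhan, Z.~Li and N.~Stephens-Davidowitz,
\emph{Lattices with large kissing number from local density},
arXiv:2610.14380.

\bibitem{BC} R.~C.~Bose and S.~Chowla, \emph{Theorems in the additive theory
of numbers}, Comment. Math. Helv. \textbf{37} (1962/63), 141--147.

\bibitem{BFGM} A.~Böttcher, L.~Fukshansky, S.~R.~Garcia and H.~Maharaj,
\emph{On lattices generated by finite abelian groups}, SIAM J. Discrete
Math. \textbf{29} (2015), 382--404.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings,
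Lattices and Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{ER} P.~Erdős and R.~Rado, \emph{Intersection theorems for systems
of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{FM} L.~Fukshansky and H.~Maharaj, \emph{Lattices from elliptic
curves over finite fields}, Finite Fields Appl. \textbf{28} (2014), 67--78.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, \emph{Freiman's theorem in an
arbitrary abelian group}, J. London Math. Soc. (2) \textbf{75} (2007),
163--175.

\bibitem{Hoffman} A.~J.~Hoffman, \emph{On graphs whose least eigenvalue
exceeds $-1-\sqrt2$}, Linear Algebra Appl. \textbf{16} (1977), 153--165.

\bibitem{KYY} J.~H.~Koolen, J.~Y.~Yang and Q.~Yang, \emph{On graphs with
smallest eigenvalue at least $-3$ and their lattices}, Adv. Math.
\textbf{338} (2018), 847--864.

\bibitem{LK} T.~Laarhoven and S.~D.~Kominers, \emph{A lattice family with
kissing numbers $\tau(\mathcal L_n)\geq e^{2\sqrt n}$}, arXiv:2609.13608.

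\bibitem{Ladisch} F.~Ladisch, \emph{Lattices of finite abelian groups},
arXiv preprint, October 2018.

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, \emph{A simple proof of a
reverse Minkowski theorem for integral lattices}, arXiv:2306.03697.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge
University Press, Cambridge, 2006.

\bibitem{Yatsyna} P.~Yatsyna, \emph{Universal quadratic forms have unbounded
rank in every degree}, arXiv:2611.39917.

\end{thebibliography}
\end{document}
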